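\documentclass[12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\textup{\alph*})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}_{d-1}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the persistence exponent of spherical fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aurzada and Helmer \cite{AH25} proved that fractional Brownian motion on the sphere $\sph$ stays below the level $\eps$ with probability $\eps^{(d-1)/H+o(1)}$. We give a short proof of their theorem. It uses rotation invariance, H\"older continuity of the paths, and one Cameron--Martin shift, which is the average of the covariance function over a small ball.

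The method also removes the $o(1)$: the probability is of exact order $\eps^{(d-1)/H}$.
\end{abstract}

\section{Introduction}

\subsection{Main result}

A persistence probability is the probability that a random process does not reach a given barrier anywhere on its index set; see \cite{BMS13,AS15} for surveys. This note concerns a Gaussian field on the sphere and a barrier just above the value at which the field is pinned.

Fix $d\geq 2$ and $0<H\leq 1/2$. Let $\sph$ be the unit sphere in $\R^d$, with geodesic distance $d(\eta,\zeta):=\arccos\langle\eta,\zeta\rangle$ and a distinguished point $O$. Spherical fractional Brownian motion (SFBM) is the centred Gaussian process $(S_H(\eta))_{\eta\in\sph}$ with continuous paths and covariance
\begin{equation}\label{eqn:cov}
K(\eta,\zeta):=\E[S_H(\eta)S_H(\zeta)]=\frac12\left(d(\eta,O)^{2H}+d(\zeta,O)^{2H}-d(\eta,\zeta)^{2H}\right).
\end{equation}
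Equivalently, $S_H(O)=0$ and $\E(S_H(\eta)-S_H(\zeta))^2=d(\eta,\zeta)^{2H}$. The process goes back to L\'evy \cite{Lev65} for $H=1/2$, and it exists exactly when $H\leq 1/2$, see Istas \cite{Ist05}. We write
\[
M:=\max_{\eta\in\sph}S_H(\eta),\qquad p(\eps):=\P(M<\eps).
\]
Our purpose is to give a simple proof of the main theorem of \cite{AH25}.

\begin{thm}[Aurzada and Helmer]\label{thm:main}
For all $d\geq2$ and $0<H\leq1/2$,
\[
\P\left(\sup_{\eta\in\sph}S_H(\eta)<\eps\right)=\eps^{\frac{d-1}{H}+o(1)},\qquad\text{as }\eps\to0.
\]
\end{thm}

The idea is as follows. By rotation invariance, $p(\eps)$ is the expected volume of the set where $S_H$ is within $\eps$ of its maximum. This set contains a small ball around a maximiser, which gives the lower bound. For the upper bound, let $\delta=\eps^{1/H}$. Rotation invariance also shows that $S_H$ is negative outside the $\delta$-ball around $O$ with probability $O(\delta^{d-1})$. To move the barrier from $\eps$ to $0$, we need a function of bounded norm in the reproducing kernel Hilbert space (RKHS) that is at least $\eps$ outside this ball. We take a multiple of the average of $K(\cdot,\zeta)$ over the ball. Its properties follow from the triangle inequality.

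Apart from basic measure theory, the proof quotes only the Kolmogorov--Chentsov theorem and the Cameron--Martin formula. It gives the upper half of the following stronger statement, which we believe to be new.

\begin{thm}\label{thm:sharp}
There are constants $c,C>0$, depending only on $d$ and $H$, such that
\[
c\,\eps^{\frac{d-1}{H}}\leq p(\eps)\leq C\,\eps^{\frac{d-1}{H}},\qquad 0<\eps\leq1.
\]
\end{thm}

Section~\ref{sec:related} compares the argument with earlier work. The shift is constructed in Section~\ref{sec:shift}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The lower half of Theorem~\ref{thm:sharp} is not needed for this and is proved in the appendix.

\subsection{Related work and open problems}\label{sec:related}

\paragraph*{The Euclidean case.}
Molchan \cite{Mol99} showed that fractional Brownian motion on a bounded domain of $\R^d$ with $0$ in its interior stays below $\eps$ with probability $\eps^{d/H+o(1)}$. The general plan, to compare persistence with the location of the maximum by means of a shift from the RKHS, is his. The cost of such a shift is usually estimated by an inequality of Aurzada and Dereich \cite{AD13}, and Lemma~\ref{lem:cs} below is a two-sided variant of it. Integrals of the covariance against a measure are a familiar source of shifts; see \cite{DHN26} for a recent use on an interval.

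\paragraph*{The spherical case.}
The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{AH25}. There, the lower bound is reduced to Molchan's Euclidean estimate through Toponogov's theorem and Slepian's lemma. The upper bound follows the plan just described, as does ours. It uses the law of the occupation time of SFBM, found in \cite{ADP24} from rotation invariance, and a shift given by a series of generalised Legendre polynomials. Most of \cite{AH25} is devoted to the coefficient asymptotics needed to control this series.

Here Lemma~\ref{lem:shift} replaces the series, and Lemma~\ref{lem:reroot} replaces both the occupation time law and the comparison with Euclidean space. Shifting in both directions, as in the proof of Lemma~\ref{lem:upper}, is what removes the $o(1)$ from the upper bound.

\paragraph*{Other manifolds.}
In \cite{AH26}, Aurzada and Helmer extend Theorem~\ref{thm:main} to hyperbolic space and to other Riemannian manifolds. Their general upper bound takes the spherical result as an input. Following \cite{SS13}, they also use invariance to bound the probability that the maximiser lies in a small ball. Lemma~\ref{lem:reroot}(b) is an easy instance of that idea.

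\paragraph*{Exact asymptotics.}
For fractional Brownian motion on $[0,1]$ with $H<1/2$, M\"onch \cite{Mon26} found the persistence asymptotics including the leading constant. His proof involves the size of the near-maximal region and the Laplace transform of the maximum, both of which also appear here. We leave open whether $\eps^{-(d-1)/H}p(\eps)$ converges as $\eps\to0$.

\section{A function in the RKHS of SFBM}\label{sec:shift}

\subsection{Preliminaries on balls and on the covariance}

Let $\sigma$ be the uniform \emph{probability} measure on $\sph$ and let $\bb_r(\eta):=\{\zeta:d(\eta,\zeta)<r\}$. The volume $v(r):=\sigma(\bb_r(\eta))$ does not depend on $\eta$, and for $r\leq\pi$ it is proportional to $\int_0^r(\sin t)^{d-2}\dd t$. Hence there are constants $0<c_1\leq1\leq c_2$, depending only on $d$, with
\begin{equation}\label{eqn:vol}
c_1r^{d-1}\leq v(r)\leq c_2r^{d-1},\qquad 0<r\leq\pi.
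\end{equation}
Since $2H\leq1$, the function $d(\cdot,\cdot)^{2H}$ is a metric. Its triangle inequality, inserted in (\ref{eqn:cov}), gives
\begin{equation}\label{eqn:K}
0\leq K(\eta,\zeta)\leq d(\zeta,O)^{2H},\qquad \eta,\zeta\in\sph.
\end{equation}

\subsection{Construction of the function}

Set $\kappa:=6\cdot3^{d-1}c_2/c_1$. For $0<\eps\leq1$ and $\delta:=\eps^{1/H}$, define
\begin{equation}\label{eqn:Z}
Z:=\frac{\kappa}{\eps\,v(\delta)}\int_{\bb_\delta(O)}S_H(\zeta)\dd\sigma(\zeta),\qquad f(\eta):=\E[Z\,S_H(\eta)].
\end{equation}
The variable $Z$ is centred and jointly Gaussian with $S_H$. By Fubini's theorem,
\begin{equation}\label{eqn:f}
f(\eta)=\frac{\kappa}{\eps\,v(\delta)}\int_{\bb_\delta(O)}K(\eta,\zeta)\dd\sigma(\zeta),\qquad
\E Z^2=\frac{\kappa}{\eps\,v(\delta)}\int_{\bb_\delta(O)}f\dd\sigma.
\end{equation}
In particular, $f$ is continuous. It belongs to the RKHS and has squared norm $\E Z^2$, but we need no description of that space.

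\begin{lem}\label{lem:shift}
For every $0<\eps\leq1$ the following hold.
\begin{enumerate}
\item $0\leq f\leq\kappa\eps$ on $\sph$, and $\E Z^2\leq\kappa^2$.
\item $f(\eta)\geq\eps$ for all $\eta\notin\bb_\delta(O)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $\zeta\in\bb_\delta(O)$ we have $0\leq K(\eta,\zeta)\leq\delta^{2H}=\eps^2$ by (\ref{eqn:K}). Both claims now follow from (\ref{eqn:f}).

(b) Let $\xi$ be the point at distance $2\delta/3$ from $O$ on a shortest geodesic from $O$ to $\eta$. Every $\zeta\in\bb_{\delta/3}(\xi)$ satisfies
\[
\delta/3<d(\zeta,O)<\delta\qquad\text{and}\qquad d(\eta,\zeta)<d(\eta,\xi)+\delta/3<d(\eta,O).
\]
So $\bb_{\delta/3}(\xi)\subseteq\bb_\delta(O)$, and on the smaller ball (\ref{eqn:cov}) gives $K(\eta,\zeta)\geq\frac12(\delta/3)^{2H}\geq\eps^2/6$. As $K\geq0$ elsewhere, (\ref{eqn:f}) and (\ref{eqn:vol}) yield
\[
f(\eta)\geq\frac{\kappa\eps}{6}\cdot\frac{v(\delta/3)}{v(\delta)}\geq\eps.\qedhere
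\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Preliminaries}

The first lemma expresses the fact that the increments of SFBM do not single out the point $O$. In the proofs, $\tau$ denotes any point where a given path attains its maximum. It is used only path by path, so neither uniqueness nor measurability of $\tau$ is required.

\begin{lem}\label{lem:reroot}
For all $\eps>0$ and $0<\delta\leq\pi$,
\begin{enumerate}
\item $p(\eps)=\E\,\sigma(\{\zeta:S_H(\zeta)>M-\eps\})$,
\item $\P(S_H(\eta)<0\ \ \forall\eta\notin\bb_\delta(O))\leq v(\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\zeta\in\sph$ and a rotation $R$ with $RO=\zeta$. The continuous centred Gaussian process $\eta\mapsto S_H(R\eta)-S_H(\zeta)$ vanishes at $O$ and has the same increment variances as $S_H$, so it is an SFBM. Therefore the left-hand sides of (a) and (b) are equal to
\[
\P(S_H(\zeta)>M-\eps)\qquad\text{and}\qquad\P(S_H(\eta)<S_H(\zeta)\ \ \forall\eta\notin\bb_\delta(\zeta)),
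\]
respectively. Both conditions are open in the pair (path, $\zeta$), so we may integrate over $\zeta$ and apply Fubini's theorem. This proves (a). It also shows that the probability in (b) is the expected volume of
\[
\{\zeta:S_H(\eta)<S_H(\zeta)\ \ \forall\eta\notin\bb_\delta(\zeta)\}.
\]
If $\zeta$ is in this set, then $\tau\in\bb_\delta(\zeta)$. So the set is contained in $\bb_\delta(\tau)$ and has volume at most $v(\delta)$.
\end{proof}

The second lemma bounds the probability of an event in terms of two opposite shifts of it.

\begin{lem}\label{lem:cs}
Let $Z$ and $f$ be as in (\ref{eqn:Z}). For every Borel set $A\subseteq C(\sph)$,
\[
\P(S_H\in A)^2\leq e^{\E Z^2}\,\P(S_H+f\in A)\,\P(S_H-f\in A).
\]
\end{lem}

\begin{proof}
The Cameron--Martin formula \cite[Theorem~14.1]{Jan97} states that
\[
\E\left[e^{\pm Z}\mathbf 1_{\{S_H\in A\}}\right]=e^{\E Z^2/2}\,\P(S_H\pm f\in A).
\]
Apply the Cauchy--Schwarz inequality to the product of $e^{Z/2}\mathbf 1_{\{S_H\in A\}}$ and $e^{-Z/2}\mathbf 1_{\{S_H\in A\}}$.
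\end{proof}

\subsection{Lower bound}

We use the Kolmogorov--Chentsov theorem \cite[Theorem~3.23]{Kal02}: if a continuous process $Y$ on a cube in $\R^k$ satisfies $\E|Y(s)-Y(t)|^q\leq c\|s-t\|^{k+\beta}$ with $c,q,\beta>0$, then its paths are almost surely H\"older continuous of every order below $\beta/q$.

\begin{lem}\label{lem:lower}
For every $0<h<H$ there is a $c>0$ such that $p(\eps)\geq c\,\eps^{(d-1)/h}$ for $0<\eps\leq1$.
\end{lem}

\begin{proof}
For each $q>0$, the moment $\E|S_H(\eta)-S_H(\zeta)|^q$ is a constant multiple of $d(\eta,\zeta)^{qH}$. Taking $q$ large and applying the Kolmogorov--Chentsov theorem in finitely many charts, we see that $S_H$ is almost surely $h$-H\"older continuous. So there is an $L\geq1$ such that, with probability at least $1/2$,
\[
|S_H(\eta)-S_H(\zeta)|\leq L\,d(\eta,\zeta)^h\qquad\text{for all }\eta,\zeta\in\sph.
\]
On this event, $S_H>M-\eps$ on the ball $\bb_r(\tau)$ with $r=(\eps/L)^{1/h}$. Lemma~\ref{lem:reroot}(a) and (\ref{eqn:vol}) give $p(\eps)\geq v(r)/2\geq \frac{c_1}{2}(\eps/L)^{(d-1)/h}$.
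\end{proof}

\subsection{Upper bound}

From now on, $\theta:=(d-1)/H$.

\begin{lem}\label{lem:upper}
With $C:=c_2e^{\kappa^2}(1+\kappa)^\theta$, we have $p(\eps)\leq C\eps^{\theta}$ for all $\eps>0$.
\end{lem}

\begin{proof}
Let $0<\eps\leq1$ and $\delta=\eps^{1/H}$, and take $A:=\{x\in C(\sph):\max x<\eps\}$.

If $S_H+f\in A$, then $S_H<0$ outside $\bb_\delta(O)$ by Lemma~\ref{lem:shift}(b). By Lemma~\ref{lem:reroot}(b), this has probability at most $v(\delta)\leq c_2\eps^\theta$. If $S_H-f\in A$, then $M<(1+\kappa)\eps$ by Lemma~\ref{lem:shift}(a). Since $\E Z^2\leq\kappa^2$, Lemma~\ref{lem:cs} gives
\[
p(\eps)^2\leq c_2e^{\kappa^2}\,\eps^\theta\,p((1+\kappa)\eps).
\]
In terms of $u(\eps):=\eps^{-\theta}p(\eps)$, this reads
\[
u(\eps)^2\leq C\,u((1+\kappa)\eps),\qquad0<\eps\leq1.
\]
On $[1,\infty)$ we have $u\leq1\leq C$. By induction on $n$, the last display gives $u\leq C$ on $[(1+\kappa)^{-n},\infty)$ for every $n\geq0$.
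\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, for every $0<h<H$,
\[
\frac{d-1}{H}\leq\liminf_{\eps\to0}\frac{\log p(\eps)}{\log\eps}\leq\limsup_{\eps\to0}\frac{\log p(\eps)}{\log\eps}\leq\frac{d-1}{h}.
\]
Let $h\nearrow H$.
\end{proof}

\appendix

\section{Appendix}

It remains to prove the lower bound in Theorem~\ref{thm:sharp}. We need three classical facts, none of which was used above.

\begin{itemize}
\item \emph{Pitt's theorem} \cite{Pit82}. If $Y$ is a centred Gaussian vector with non-negative covariances, and $F,G$ are bounded, measurable and non-decreasing in each coordinate, then $\E[F(Y)G(Y)]\geq\E F(Y)\,\E G(Y)$.
\item \emph{Dudley's bound} \cite[Theorem~1.3.3]{AT07}. Let $Y$ be a separable centred Gaussian process whose index set can be covered by $N(s)$ balls of radius $s$ in the metric $\|Y(a)-Y(b)\|_{L^2}$. Then $\E\sup Y$ is at most a universal constant times $\int_0^\infty\sqrt{\log N(s)}\dd s$.
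\item \emph{The Borell--TIS inequality} \cite[Theorem~2.1.1]{AT07}. If such a process is almost surely bounded and has variances at most $1$, then $\P(\sup Y>\E\sup Y+t)\leq e^{-t^2/2}$ for $t>0$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound is Lemma~\ref{lem:upper}. For the lower bound, let $0<\eps\leq1$, $\delta=\eps^{1/H}$ and $M_\delta:=\sup_{\bb_\delta(O)}S_H$.

\textit{Step 1: Decoupling.} As in the proof of Lemma~\ref{lem:reroot}, the probability $\P(M_\delta=M)$ is the expected volume of $\{\zeta:\sup_{\bb_\delta(\zeta)}S_H=M\}$. This set contains $\bb_\delta(\tau)$. Hence
\begin{equation}\label{eqn:decouple}
c_1\eps^\theta\leq\P(M_\delta=M)\leq\E\left[e^{-M/\eps}e^{M_\delta/\eps}\right]\leq\E e^{-M/\eps}\cdot\E e^{M_\delta/\eps}.
\end{equation}
The last inequality is Pitt's theorem, which applies because $K\geq0$. More precisely, we use it for $F=-e^{-M/\eps}$ and $G=\min(e^{M_\delta/\eps},m)$, with the suprema taken over a finite set containing $O$, so that $|F|\leq1$. We then let the finite set increase to a dense set, and finally let $m\to\infty$.

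\textit{Step 2: The local maximum.} On $\bb_\delta(O)$, the process $S_H/\eps$ has variances at most $1$, and its $L^2$ metric is $(d(\cdot,\cdot)/\delta)^H$. Thus $N(s)=1$ for $s\geq1$. For $s<1$, put $r=\delta s^{1/H}$ and take a maximal $r$-separated subset of $\bb_\delta(O)$. The balls of radius $r/2$ around its points are disjoint and lie in $\bb_{2\delta}(O)$, so
\[
N(s)\leq\frac{v(2\delta)}{v(r/2)}\leq\frac{4^{d-1}c_2}{c_1}\,s^{-\theta}.
\]
Dudley's bound and the Borell--TIS inequality now give $\E e^{M_\delta/\eps}\leq c_3$, where $c_3$ depends only on $d$ and $H$.

\textit{Step 3: Conclusion.} Since $M\geq0$, we obtain from (\ref{eqn:decouple}), Step~2 and Lemma~\ref{lem:upper} that, for every $L\geq1$,
\[
\frac{c_1}{c_3}\,\eps^\theta\leq\E e^{-M/\eps}=\int_0^\infty e^{-t}p(t\eps)\dd t\leq p(L\eps)+C\eps^\theta\int_L^\infty t^\theta e^{-t}\dd t.
\]
Choose $L=L(d,H)$ so large that the last term is at most $\frac{c_1}{2c_3}\eps^\theta$. Then $p(L\eps)\geq\frac{c_1}{2c_3}\eps^\theta$ for all $0<\eps\leq1$. Replacing $\eps$ by $\eps/L$ finishes the proof.
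\end{proof}

\end{document}
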